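\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FA}{\mathrm{F}\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On commuting groups of isometries of finite-dimensional CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among $n+1$ commuting finitely generated groups of isometries of an $n$-dimensional complete CAT(0) space, there is one whose commutator subgroup fixes a point. Parabolic isometries are allowed, and the number $n+1$ is optimal. This removes semi-simplicity from a fixed point criterion of Kato and raises its dimension bound from $k$ to the sharp value $2^k-1$. It follows that every isometric action of Thompson's group $T$ on a finite-dimensional complete CAT(0) space has a global fixed point.
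\end{abstract}

\section{Introduction}

An isometry of a CAT(0) space is {\it semi-simple} if its displacement function attains a minimum, and {\it parabolic} otherwise. A group has {\it property $\FA_n$} if it fixes a point whenever it acts isometrically on a complete CAT(0) space of dimension at most $n$. This higher-dimensional version of Serre's property FA has been studied for many groups, often for semi-simple actions only (\cite{Farb}, \cite{Br1}, \cite{Br3}).

Kato \cite{K1} found the following criterion. Let $G$ act faithfully on a set, and write $\supp(H)$ for the set of points moved by a subgroup $H$. Suppose that there are subgroups $H_1<\cdots<H_k<H_{k+1}=G$ and elements $g_i\in H_{i+1}$ such that, for $1\le i\le k$,
\begin{itemize}
\item[$(i)$] $\mathrm{Hom}(H_i,\R)=0$, and
\item[$(ii)$] $g_i(\supp(H_i))\cap\supp(H_i)=\emptyset$.
\end{itemize}
Then each element of $H_1$ has a fixed point in every semi-simple action of $G$ on a complete $k$-dimensional CAT(0) space. Kato deduced that Thompson's groups $T$ and $V$ have property $\FA_n$ for semi-simple actions, for all $n$, and later did the same for the Higman--Thompson groups $T_q$ \cite{K2}. Actions of $V$ on cube complexes had been treated by Genevois \cite{Genevois}.

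In this article we prove an optimal criterion for arbitrary isometric actions. Throughout, $\dim(X)$ is Kleiner's {\it geometric dimension}, the supremum of the topological dimensions of the compact subsets of $X$. It does not exceed the topological dimension, so our results hold for that notion too. Spaces are not assumed to be locally compact. Two subgroups {\it commute} if they commute elementwise.

\begin{theorem}\label{main}
Let $X$ be a complete CAT(0) space with $\dim(X)\le n$, and let $H_0,\dots,H_n$ be pairwise commuting subgroups of $\Isom(X)$. Then there is an index $j$ such that, for every finitely generated subgroup $L<H_j$, the commutator subgroup $[L,L]$ has a fixed point in $X$.
\end{theorem}

The action of $n$ infinite dihedral groups on the coordinates of $\R^n$ shows that $n+1$ groups are needed. Actions of $\Z^{n+1}$ on $\R$ show that one must pass to commutator subgroups. One must also restrict to finitely generated $L$, because a countable direct sum of copies of $A_5$ acts on a tree with finite stabilizers.

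\begin{corollary}\label{chain}
Let $G$ act faithfully on a set, and let $H_1<\cdots<H_{k+1}=G$ and $g_i\in H_{i+1}$ satisfy $(ii)$. Let $G$ act isometrically on a complete CAT(0) space $X$ with $\dim(X)\le 2^k-1$. Then $[L,L]$ has a fixed point for every finitely generated $L<H_1$. If $\mathrm{Hom}(H_1,\R)=0$, then every finitely generated subgroup of $H_1$ has a fixed point.
\end{corollary}

Thus semi-simplicity can be dropped from Kato's criterion, and $(i)$ is needed only for $i=1$. In dimension $2^k$ the criterion fails, even for semi-simple actions (Remark~\ref{sharp}).

\begin{corollary}\label{product}
Let $\Gamma_0,\dots,\Gamma_n$ be finitely generated groups with finite abelianizations. In every isometric action of $\Gamma_0\times\cdots\times\Gamma_n$ on a complete CAT(0) space of dimension at most $n$, some factor has a fixed point.
\end{corollary}

The closest earlier results are due to Bridson. He proved Corollary~\ref{product} when each factor is generated by finitely many elements which have fixed points (the Bootstrap Lemma of \cite{Br1}, \cite{Br3}), and for semi-simple actions in which the factors are conjugate (\cite[Section 5]{Br2}).

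\begin{corollary}\label{thompson}
Thompson's group $T$ and the Higman--Thompson groups $T_q=T_{q,1}$ have property $\FA_n$ for every $n$. In every isometric action of Thompson's group $F$ on a finite-dimensional complete CAT(0) space, every finitely generated subgroup of $[F,F]$ has a fixed point.
\end{corollary}

Other fixed point theorems allowing parabolic isometries were recently obtained by Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW}, for groups of bounded exponent and for amenable groups.

Kato's proof splits a line off the minimal set of a hyperbolic element, which has no counterpart for a parabolic one. We look instead for a point which nearly minimizes several convex functions at once, and count independent directions in its tangent cone. The use of Helly's theorem follows Farb and Bridson. Rescaling at almost minimal points is a known device, going back to Gromov and Korevaar--Schoen, and is central in \cite{HIJKW}. The main difficulty here is that the groups $H_j$ and their commutators may move the point at incomparable scales, so that no single rescaled limit sees all of them. We deal with this by a procedure modelled on lattice reduction.

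\section{Commuting isometries and the fixed point criterion}

\subsection{Convex functions on CAT(0) spaces}

Let $X$ be a complete CAT(0) space. For an isometry $g$, the function $d_g(x)=d(x,gx)$ is convex, and $\Min(g)$ is the set where it attains its infimum. We call $g$ {\it elliptic} if $\Fix(g)\ne\emptyset$. We write $[g,h]=ghg^{-1}h^{-1}$.

We use the following standard facts (\cite{BH}, \cite{CL}). A group with a bounded orbit has a fixed point. The projection $\pi_C$ to a nonempty closed convex set $C$ is $1$-Lipschitz and commutes with the isometries preserving $C$. A family of bounded closed convex sets has a common point if each finite subfamily does. Finally, the law of cosines gives
\begin{equation}\label{cos}
d(w,p)\ge d(x,p)-d(x,w)\cos\angle_x(w,p).
\end{equation}

\begin{lemma}[\cite{Kleiner}; see Section 2.1 of \cite{CL}]\label{dim}
\leavevmode
\begin{itemize}
\item[$(1)$] The class of complete CAT(0) spaces of dimension at most $n$ is closed under taking (completed) tangent cones and ultralimits.
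\item[$(2)$] {\rm (Helly's theorem)} In such a space, take finitely many convex sets, all open or all closed. If any $n+1$ or fewer of them have a common point, then all of them do.
\end{itemize}
\end{lemma}

In \cite{CL}, $(2)$ is stated for open sets. For closed sets, intersect them with a large closed ball, apply the open case to their $\varepsilon$-neighborhoods, and let $\varepsilon\to0$.

\begin{lemma}\label{clifford}
Let a group $\Gamma$ act isometrically on $X$, and let $\Sigma$ be a conjugation-invariant generating set. If $x\in\Min(g)$ for all $g\in\Sigma$, then there is a homomorphism $\tau$ from $\Gamma$ to the additive group of a Hilbert space such that $d(gx,hx)=\|\tau(g)-\tau(h)\|$.
\end{lemma}

\begin{proof}
The set $\bigcap_{g\in\Sigma}\Min(g)$ is nonempty, closed, convex and $\Gamma$-invariant. The elements of $\Sigma$ have constant displacement on it. By \cite[II.6.15]{BH}, they act on it as translations of a Hilbert space factor.
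\end{proof}

\begin{lemma}\label{variation}
Let $c$ be a unit speed geodesic starting at $x$ in the direction $\xi$.
\begin{itemize}
\item[$(1)$] If $C$ is nonempty, closed and convex and $x\notin C$, then the right derivative of $d(c(t),C)$ at $0$ is $-\cos\angle_x(\xi,\pi_Cx)$.
\item[$(2)$] If $gx\neq x$, then the right derivative of $d_g(c(t))$ at $0$ is $-\cos\angle_x(\xi,gx)-\cos\angle_x(\xi,g^{-1}x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w$ be the midpoint of $[x,gx]$. We have $d(c(t),C)\le d(c(t),\pi_Cx)$ and $d_g(c(t))\le d(c(t),w)+d(c(t),g^{-1}w)$. So the first variation formula \cite[II.3.6]{BH} gives the upper bounds. By \eqref{cos},
\begin{align*}
d(c(t),C)&\ge d(x,C)-t\cos\angle_x(\xi,\pi_Cc(t)),\\
d_g(c(t))&\ge d_g(x)-t\cos\angle_x(\xi,gc(t))-t\cos\angle_x(\xi,g^{-1}x).
\end{align*}
Angles with a fixed vertex are continuous, and the lower bounds follow.
\end{proof}

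\begin{lemma}\label{shorten}
Let $g$ and $h$ be commuting isometries which move $x$, and suppose that $\angle_x(g^{-1}x,hx)\ge\pi/2+2\eta$ with $\eta>0$. If $M\ge0$ is an integer and $Md_g(x)\le d_h(x)\sin\eta$, then
\[ d(x,g^{-M}hx)\le d_h(x)-Md_g(x)\sin\eta. \]
\end{lemma}

\begin{proof}
Put $p_k=g^{-k}hx$. For $1\le k\le M$ we have $d(p_k,hx)\le d_h(x)\sin\eta$. Hence $\angle_x(p_k,hx)\le\eta$ and $\angle_x(g^{-1}x,p_k)\ge\pi/2+\eta$. By \eqref{cos},
$d(x,p_{k-1})=d(g^{-1}x,p_k)\ge d(x,p_k)+d_g(x)\sin\eta$.
Now sum over $k$.
\end{proof}

The next lemma trades an additive error for a multiplicative one.

\begin{lemma}\label{smooth}
For each $p$ there is a constant $c_p$ with the following property. Let $\Z^p$ act isometrically on $X$, let $N$ be a seminorm on $\R^p$, and let $\kappa>0$ and $0<\varepsilon\le1$. If $d_g(y)\le N(g)+\kappa$ for all $g\in\Z^p$, then there is $y'\in X$ such that
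\[ d(y,y')\le c_p\kappa/\varepsilon\quad\text{and}\quad d_g(y')\le(1+\varepsilon)N(g)\ \text{ for all }g\in\Z^p. \]
\end{lemma}

\begin{proof}
The admissible points $y'$ form a bounded closed convex set. Approximating $N$ by a decreasing sequence of norms, we may therefore assume that $N$ is a norm.

Put $\sigma=\kappa/\varepsilon$, and let $\mu$ be the probability measure on $\Z^p$ proportional to $e^{-N(g)/\sigma}$. Let $n_k$ count the $g\in\Z^p$ with $N(g)\le k\sigma$. A maximal $\sigma$-separated set of such points has at most $(2k+1)^p$ elements, by comparing volumes. Hence $n_k\le(2k+1)^pn_1$, and
\[ \sum_gN(g)\mu(g)\le c\sigma,\qquad\text{where } c=\sum_{k\ge1}k(2k+1)^pe^{2-k}. \]
Let $\nu$ be the image of $\mu$ under $g\mapsto gy$, and let $y'$ be its barycenter. The barycenter map is equivariant and is $1$-Lipschitz for the Wasserstein distance $W_1$ \cite[Theorem 6.3]{Sturm}. Thus $d(y,y')\le c\sigma+\kappa\le(c+1)\sigma$, and $d_h(y')\le W_1(\nu,h\nu)$ for $h\in\Z^p$.

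Let $f$ be a $1$-Lipschitz function on $X$. Write $f(gy)=f_1(g)+f_2(g)$, where $f_1(g)=\inf_{g'}(f(g'y)+N(g-g'))$. Then $f_1$ is $1$-Lipschitz for $N$, and $0\le f_2\le\kappa$. Since $\mu(g)\ge e^{-N(h)/\sigma}\mu(g-h)$, we obtain
\[ \int f\,d(h\nu)-\int f\,d\nu\le N(h)+\kappa(1-e^{-N(h)/\sigma})\le(1+\varepsilon)N(h). \]
By Kantorovich duality, $W_1(\nu,h\nu)\le(1+\varepsilon)N(h)$.
\end{proof}

\subsection{Drift vectors}

Fix $x_0\in X$. Commuting isometries $a_1,\dots,a_r$, where $r\ge0$, define an action of $A=\Z^r\subset\R^r$. We use the same letter for an element of $A$ and for its isometry. For $v\in\R^r$, let $\lfloor v\rfloor\in A$ be the coordinatewise integer part.

We call $(a_1,\dots,a_r)$ {\it independent} if $\{\lfloor tv\rfloor x_0\mid t\in\R\}$ is unbounded for every $v\neq0$. In that case no nonzero element of $A$ is elliptic. Given an independent tuple, we say that an isometry $u$ commuting with $A$ has {\it drift} $\chi(u)\in\R^r$ if
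\[ \sup_{k\in\Z}\,d\bigl(u^kx_0,\lfloor k\chi(u)\rfloor x_0\bigr)<\infty. \]
This condition does not depend on $x_0$. By independence, the drift is unique when it exists. It is unchanged when $u$ is conjugated by an isometry commuting with $A$, and it is zero exactly when $u$ is elliptic.

If $(a_1,\dots,a_r,u)$ is not independent, then $u$ has a drift. Indeed, a vector of $\R^r\times\R$ violating independence has nonzero last coordinate. It can be rescaled to $(w,1)$, and then $\chi(u)=-w$.

We call a group $H<\Isom(X)$ {\it locally commutative} if $[L,L]$ has a fixed point for every finitely generated $L<H$.

\begin{lemma}\label{types}
Let $H<\Isom(X)$ commute with an independent tuple, and suppose that every element of $H$ has a drift. If $H$ is not locally commutative, then one of the following holds.
\begin{itemize}
\item[$(\alpha)$] There is a set $\mathcal E\subset H$ of elliptic elements with no common fixed point, such that $\sup_{e\in\mathcal E}d(x_0,\Fix(e))<\infty$.
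\item[$(\beta)$] There are nonempty finite sets $Z\subset S\subset H$ such that $Z$ lies in the commutator subgroup of $\langle S\rangle$, $0\notin\chi(Z)$, and $\chi(S)$ lies in the linear span of $\chi(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
We assume that both fail, and prove that $H$ is locally commutative.

{\it Step 1. If $s_1,\dots,s_d\in H$ and all $[s_l,s_i]$ are elliptic, then the commutator subgroup of $\langle s_1,\dots,s_d\rangle$ has a fixed point.}

Call a word $w=s_1^{k_1}\cdots s_d^{k_d}$ a monomial. Let $\mathcal E$ consist of the elliptic elements $wew^{-1}$, where $w$ is a monomial and $e=[s_l^{\pm1},s_i]$. By Schreier's lemma, applied in the free group, the commutator subgroup is generated by the elements $w_1[w_2,s_i]w_1^{-1}$ with $w_1=s_1^{k_1}\cdots s_i^{k_i}$ and $w_2=s_{i+1}^{k_{i+1}}\cdots s_d^{k_d}$. The identity $[gh,s]=g[h,s]g^{-1}[g,s]$ shows that these lie in $\langle\mathcal E\rangle$.

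Since each $s_i$ has a drift, there is a constant $c$ such that every monomial $w$ satisfies $d(x_0,wax_0)\le c$ for some $a\in A$. The set $\Fix(wew^{-1})=wa\Fix(e)$ is then at distance at most $c+d(x_0,\Fix(e))$ from $x_0$. As $(\alpha)$ fails, $\mathcal E$ has a common fixed point.

{\it Step 2. If $g,h\in H$ and $[g,h]$ is elliptic, then $\chi(gh)=\chi(g)+\chi(h)$.}

By Step 1 there is a point $y$ with $(gh)^ky=g^kh^ky$ for all $k$. The latter point stays at bounded distance from $\lfloor k\chi(g)+k\chi(h)\rfloor y$.

{\it Step 3. Let $L<H$ and $L'=[L,L]$. If all elements of $[L',L']$ are elliptic, then so are all elements of $L'$.}

By Step 2, $\chi$ is a homomorphism on $L'$. Let $z=[u,v]$ with $u,v\in L$. The element $[u^{-1},z]=(u^{-1}zu)z^{-1}$ has drift $\chi(z)-\chi(z)=0$, so it is elliptic. By Step 2 again,
\[ \chi(u^{-1})+\chi(z)=\chi(u^{-1}z)=\chi(vu^{-1}v^{-1})=\chi(u^{-1}). \]
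Hence $\chi$ vanishes on the generators of $L'$, and so on $L'$.

{\it Step 4.} Let $H^{(k)}$ be the derived series of $H$, and let $W_k$ be the span of $\chi(H^{(k)})$. Suppose that $W_k=W_{k+1}\ne0$. Choose a finite set $Z\subset H^{(k+1)}$ whose drifts form a basis of $W_k$, and then a large finite set $S\subset H^{(k)}$. These satisfy $(\beta)$, which is excluded. So the decreasing sequence $W_k$ reaches $0$, and some $H^{(k)}$ consists of elliptic elements. By repeated use of Step 3, so does $[H,H]$. Step 1 now completes the proof.
\end{proof}

The next two subsections prove the following proposition.

\begin{proposition}\label{count}
Let $\dim(X)\le n$, and let $(a_1,\dots,a_r)$ be independent. Let $H_1,\dots,H_m<\Isom(X)$ commute with one another and with the $a_i$. Suppose that all elements of the $H_j$ have drifts, and that no $H_j$ is locally commutative. Then $r+m\le n$.
\end{proposition}

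\subsection{Choosing a base point}

We work under the assumptions of Proposition~\ref{count}. By Lemma~\ref{types}, we can assign to each $j$ either the type $(\alpha)$, with a set $\mathcal E_j$, or the type $(\beta)$, with sets $Z_j\subset S_j$ and the group $L_j=\langle S_j\rangle$. Fix an integer $R\ge2$. For each $j$ of type $(\alpha)$, fix a nonempty finite subset $\mathcal E_j'\subset\mathcal E_j$, to be specified later.

A {\it state} consists of a norm $N$ on $\R^r$, linearly independent vectors $b_1,\dots,b_r\in A$, and numbers $t_g\ge0$. There is one number $t_g$ for each $j$ of type $(\beta)$ and each $g\in L_j$ of word length at most $R$. We suppress $j$ from this notation, and require that $t_g=0$ exactly when $g$ is elliptic. For an isometry $u$ with a drift, put
\[ D_u(N)=\{y\in X\mid d(y,u^kay)\le N(k\chi(u)+a)\text{ for all }k\in\Z,\ a\in A\}. \]
In particular $D_1(N)=\{y\mid d_a(y)\le N(a)\text{ for all }a\in A\}$. A state determines finite families $\mathcal C_j$ of closed convex sets:
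\begin{itemize}
\item in type $(\alpha)$, the sets $\Fix(e)$ for $e\in\mathcal E'_j$;
\item in type $(\beta)$, the sets $D_u(N)$ for $u\in S_j$, and the sets $\{d_g\le t_g\}$.
\end{itemize}
These sets and $D_1(N)$ will be nonempty in all the states we use. Put
\[ F_0=d(\cdot,D_1(N)),\qquad F_j=\max_{C\in\mathcal C_j}d(\cdot,C),\qquad E=\sum_{i=1}^rd_{b_i}+\sum_{j=0}^mF_j. \]
Each of the sets above is defined by upper bounds on displacement functions. This has the following consequence.
\begin{itemize}
\item[$(*)$] A $1$-Lipschitz map $X\to X$ commuting with $A$ does not increase $F_0$ or any $d_{b_i}$. If it also commutes with $H_j$, then it maps each $C\in\mathcal C_j$ into itself, so it does not increase $d(\cdot,C)$.
\end{itemize}
In particular, each $C\in\mathcal C_j$ is invariant under $A$ and under $H_k$ for $k\ne j$.

Let $x\in D_1(N)$, and write $|g|=d_g(x)$. For $0\ne a\in A$, define a norm $N_a\le N$ by
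\[ N_a(v)=\min_{s\in\R}\bigl(N(v-sa)+|s|\,|a|\bigr). \]
We allow three kinds of {\it moves} at $x$, each of which changes the state. The number $\varepsilon\in(0,1]$ will be chosen separately for each move.
\begin{itemize}
\item[(M1)] Suppose that $a\in A$ is not in the span of $\{b_l\mid l\ne i\}$, that $N(a)\le RN(b_i)$, and that $|a|\le(1-1/R)N(b_i)$. Replace $b_i$ by $a$ and $N$ by $(1+\varepsilon)N_a$.
\item[(M2)] Suppose that $z\in Z_j$ and $0\ne a\in A$ satisfy $N(a)\le RN(\chi(z))$ and $N_a(\chi(z))\le(1-1/R)N(\chi(z))$. Replace $N$ by $(1+\varepsilon)N_a$.
\item[(M3)] Suppose that $t_g>0$, and that some $y$ with $d(x,y)\le Rt_g$ satisfies $d_g(y)\le(1-1/R)t_g$. Replace $t_g$ by $(1-1/R)t_g$.
\end{itemize}

\begin{lemma}\label{terminal}
For a suitable choice of the sets $\mathcal E'_j$, there are a state and a point $x\in D_1(N)$ such that:
\begin{itemize}
\item[$(1)$] each summand $f$ of $E$ satisfies $f(y)\ge f(x)-d(x,y)/R$ for all $y\in X$;
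\item[$(2)$] no move is possible at $x$;
\item[$(3)$] $F_j(x)>0$ for every $j$ of type $(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it The initial state.} Let $N_0(v)=\sum_i|v_i|d_{a_i}(x_0)$. If $u$ has a drift, then the differences $d(x_0,u^kax_0)-N_0(k\chi(u)+a)$ are bounded above. So $D_u(2N_0)\ne\emptyset$, by Lemma~\ref{smooth} applied to $\Z\times A$. We start at $x_0$ with $N=2N_0$, the standard basis of $A$, and $t_g=d_g(x_0)$ for non-elliptic $g$.

{\it Changing the point.} Given a state and a point $x'$, Ekeland's variational principle \cite{Ekeland} provides a point $x$ such that
\begin{equation}\label{ekeland}
d(x',x)\le R\bigl(E(x')-E(x)\bigr),\qquad E(y)\ge E(x)-d(x,y)/R\quad(y\in X).
\end{equation}
We claim that $x$ satisfies $(1)$. Suppose that $f(y)<f(x)$, and let $y'$ be the projection of $x$ to $\{f\le f(y)\}$. This set is invariant under $A$ and every $H_k$, except possibly $H_j$ when $f=F_j$. By $(*)$, the projection increases no other summand of $E$. Hence
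\[ f(x)-f(y)\le E(x)-E(y')\le d(x,y')/R\le d(x,y)/R, \]
as claimed. Taking $f=F_0$, and using $R>1$, we also get $x\in D_1(N)$.

We now alternate between such a change of point and a move, for as long as a move is possible.

{\it The cost of a move.} Consider a move (M1) or (M2) using $a$. Let $y$ be the projection of $x$ to $D_u(N)$, where $u=1$ or $u\in S_j$. Let $y'$ be the projection of $y$ to $\{d_a\le|a|\}$. The second projection fixes $x$ and commutes with $u$ and $A$. So $y'\in D_u(N)$ and $d(x,y')\le d(x,y)$.

Take $g=u^ka'$ with $a'\in A$, and put $v=k\chi(u)+a'$. For $s\in\R$, let $l$ be an integer nearest to $s$. Since $|a|\le N(a)$,
\[ d_g(y')\le N(v-la)+|l|\,|a|\le N(v-sa)+|s|\,|a|+N(a). \]
Thus $d_g(y')\le N_a(v)+N(a)$. By Lemma~\ref{smooth}, the set $D_u((1+\varepsilon)N_a)$ is nonempty and
\begin{equation}\label{jump}
d\bigl(x,D_u((1+\varepsilon)N_a)\bigr)\le d(x,D_u(N))+c_{r+1}N(a)/\varepsilon.
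\end{equation}
In addition, (M1) increases $d_{b_i}(x)$ by at most $N(b_i)$. A move (M3) increases $E(x)$ by at most $Rt_g$.

{\it The total cost.} Give the three kinds of moves the labels $i$, $z$ and $g$, respectively, and define the {\it sizes} of these labels to be $N(b_i)$, $N(\chi(z))$ and $t_g$. Let $Q$ be the number of labels. In the $k$-th move with a given label, take $\varepsilon=1/(Qk^2)$. The product of all the factors $1+\varepsilon$ is then less than $6$.

A move multiplies the size of its own label by at most $(1+\varepsilon)(1-1/R)$, and every other size by at most $1+\varepsilon$. So at its $k$-th move a label has size at most $6(1-1/R)^{k-1}$ times its initial size. By \eqref{jump} and the bounds following it, that move increases $E(x)$ by at most a constant times $k^2(1-1/R)^k$. These bounds have a finite sum. By \eqref{ekeland} and $E\ge0$, the total distance travelled by the point is at most some $\Lambda<\infty$.

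In type $(\alpha)$ we have $F_j(x_0)\le\sup_{e\in\mathcal E_j}d(x_0,\Fix(e))$. So $\Lambda$ can be chosen independently of the sets $\mathcal E'_j$. We choose each $\mathcal E'_j$ to have no common fixed point in the closed ball of radius $\Lambda$ about $x_0$, which is possible by the finite intersection property. This ensures $(3)$.

{\it Termination.} Suppose that there are infinitely many moves. Then the points converge to some $x_\infty$. Some label is used infinitely often, and its size tends to $0$.

If this label is $g$, then $d_g(x)\le(2R+1)t_g$ at each of its moves. So $g$ fixes $x_\infty$, although $g$ is not elliptic.

Suppose that the label is $i$ or $z$. Divided by the accumulated factors $1+\varepsilon$, the norms $N$ decrease. So they converge to a seminorm $N_\infty$, and $N_\infty\le6N$ at every stage. Either $N_\infty$ takes arbitrarily small values on $A\setminus\{0\}$, or $N_\infty(\chi(z))=0$. In both cases $N_\infty(v)=0$ for some $v\ne0$. But $d_a(x_\infty)\le N_\infty(a)$ for all $a\in A$. So the points $\lfloor tv\rfloor x_\infty$ form a bounded set, contrary to independence.
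\end{proof}

We apply Lemma~\ref{terminal} for each $R$, and let $R\to\infty$ along a nonprincipal ultrafilter. The dependence on $R$ is left implicit. Limits and the symbols $O$ and $o$ refer to the ultrafilter, and assertions are made for almost all $R$. Put $\beta_i=N(b_i)$, and renumber so that $\beta_1\le\cdots\le\beta_r$. Since (M1) is impossible with $a=b_i$,
\begin{equation}\label{tight}
(1-1/R)\beta_i\le|b_i|\le\beta_i.
\end{equation}

\begin{lemma}\label{lower}
If $z\in Z_j$ and $x\in D_z(N)$, then $N(\chi(z))=O(|z|)$.
\end{lemma}

\begin{proof}
Put $v=\chi(z)=\sum_lv_lb_l$, and suppose that $|z|=o(N(v))$. Let $i$ be the largest index for which $|v_i|\beta_i$ is not $o(N(v))$. It exists by the triangle inequality. For a positive integer $k$, let $a=\sum_{l\le i}k_lb_l$, where $k_l$ is an integer nearest to $kv_l$. Then
\begin{equation}\label{round}
N(a-kv)\le\beta_i\sum_{l\le i}|k_l-kv_l|+k\cdot o(N(v)),\qquad |a|\le k|z|+N(a-kv).
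\end{equation}
The second inequality holds because $x\in D_z(N)$.

Suppose first that $r\beta_i\le cN(v)$ for a constant $c$. Take a fixed $k>4c$. By \eqref{round}, both $N(a-kv)$ and $|a|$ are at most $(c+o(1))N(v)$. Hence $a\ne0$, $N(a)=O(N(v))$, and
\[ N_a(v)\le\bigl(N(kv-a)+|a|\bigr)/k\le N(v)/2. \]
So (M2) is possible, a contradiction.

Otherwise $N(v)=o(\beta_i)$. Put $k'=\lceil1/|v_i|\rceil$. The choice of $i$ gives $k'N(v)=O(\beta_i)$. By Dirichlet's theorem there is a positive integer $q\le(4r)^r$ such that, for $k=qk'$, we have $|k_l-kv_l|\le1/(4r)$ for all $l\le i$. By \eqref{round}, both $N(a-kv)$ and $|a|$ are at most $(1/4+o(1))\beta_i$. In particular $N(a)=O(\beta_i)$. Also $k_i\ne0$, because $|kv_i|\ge1$. So (M1) is possible, again a contradiction.
\end{proof}

\begin{lemma}\label{positive}
We have $F_j(x)>0$ for all $1\le j\le m$.
\end{lemma}

\begin{proof}
Suppose that $F_j(x)=0$. Then $j$ has type $(\beta)$. Put $\rho=\max_{z\in Z_j}|z|$, which is positive since no $z\in Z_j$ is elliptic. For $u\in S_j$, the vector $\chi(u)$ is a linear combination of $\chi(Z_j)$ with coefficients independent of $R$. So Lemma~\ref{lower} gives $|u|\le N(\chi(u))=O(\rho)$. Therefore $L_j$ acts on the ultralimit of the pointed spaces $(X,d/\rho,x)$. Let $\bar x$ be its base point.

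We claim that $\bar x\in\Min(g)$ for each $g\in L_j$. This is clear if $|g|=o(\rho)$. Otherwise $Rt_g/\rho\to\infty$, because $|g|\le t_g$. As (M3) is impossible, $d_g\ge(1-1/R)|g|$ on the ball of radius $Rt_g$ about $x$, and the claim follows.

By Lemma~\ref{clifford}, $[L_j,L_j]$ fixes $\bar x$. But some $z\in Z_j$ moves $\bar x$ by distance $1$.
\end{proof}

\subsection{Counting directions}

Let $p_i^\pm$ be the directions at $x$ towards $b_i^{\pm1}x$. Let $P_j$ be the set of directions towards the points $\pi_Cx$, where $C\in\mathcal C_j$ and $d(x,C)=F_j(x)$. These are defined by \eqref{tight} and Lemma~\ref{positive}. We call all of these directions {\it marked}, and regard them as unit vectors of the tangent cone $T_xX$. For a unit vector $p$, the Busemann function
\[ h_p(y)=-\|y\|\cos\angle(y,p) \]
is convex and $1$-Lipschitz on $T_xX$. Write $h_i^\pm$ for $h_{p_i^\pm}$.

By Lemmas~\ref{variation} and \ref{terminal}$(1)$, both $h_i^+(y)+h_i^-(y)$ and $\max_{p\in P_j}h_p(y)$ are at least $-\|y\|/R$. Thus the open convex sets $\{y\mid h_p(y)+\|y\|/R<0\}$, for $p\in P_j$, have no common point. By Helly's theorem, we can shrink $P_j$ to at most $n+1$ elements and keep this property.

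Let $(Y,o)$ be the ultralimit of the cones $T_xX$, based at their vertices. By Lemma~\ref{dim}, $\dim(Y)\le n$. We keep the same notation for the limits of the marked directions and of their functions. Then $h_p(o)=0$ and $h_p(p)=-1$, and on all of $Y$ we have
\begin{equation}\label{balanced}
h_i^++h_i^-\ge0,\qquad\max_{p\in P_j}h_p\ge0.
\end{equation}

Each marked direction $q$ points towards the image of $x$ under a map $b_l^{\pm1}$ or $\pi_C$. This map is $1$-Lipschitz and commutes with $A$. It also commutes with $H_j$ if $q$ is one of the $p_l^\pm$ or lies in $P_k$ with $k\ne j$. By $(*)$, convexity and Lemma~\ref{variation}, we get
\begin{align}
h_i^+(q)+h_i^-(q)&\le0&&\text{for every marked }q,\label{affine}\\
h_p(q)&\le0&&\text{for }p\in P_j\text{ and }q=p_l^\pm\text{ or }q\in P_k,\ k\ne j.\label{acute}
\end{align}

\begin{lemma}\label{gram}
The matrix with entries $\gamma_{il}=-h_l^+(p_i^+)=\lim\cos\angle_x(b_ix,b_lx)$ is invertible.
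\end{lemma}

\begin{proof}
By \eqref{balanced} and \eqref{affine}, we have $\lim\cos\angle_x(b_ix,b_l^{-1}x)=-\gamma_{il}$.

Suppose that $\beta_l=o(\beta_i)$ and $\gamma_{il}\ne0$. Then for one of $g=\pm b_l$ and a fixed $\eta>0$ we have $\angle_x(g^{-1}x,b_ix)\ge\pi/2+2\eta$. Put $M=\lfloor|b_i|\sin\eta/|g|\rfloor$ and $a=b_i-Mg$. By Lemma~\ref{shorten} and \eqref{tight}, we have $|a|\le(1-\sin^2\eta+o(1))\beta_i$ and $N(a)\le3\beta_i$. So (M1) is possible, a contradiction. Hence the matrix is block diagonal, with one block for each class of indices whose $\beta_i$ have bounded ratios.

Fix such a class $I$, and put $\rho=\min_{i\in I}\beta_i$. The $b_i$ with $i\in I$ define an action of $\Z^I$ on the ultralimit of $(X,d/\rho,x)$. By Lemma~\ref{terminal}$(1)$, the base point lies in each $\Min(b_i)$. Let $\tau$ be given by Lemma~\ref{clifford}. A fixed nontrivial integer combination $a$ of these $b_i$ has $N(a)=O(\rho)$. As (M1) is impossible, $\|\tau(a)\|\ge1$. So $\tau$ is injective with discrete image, and the vectors $\tau(b_i)$ are linearly independent.

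Angles do not exceed comparison angles. For $i,l\in I$ this gives $\pm\gamma_{il}\ge\cos\angle(\tau(b_i),\pm\tau(b_l))$ for both signs, so equality holds. The block is therefore the Gram matrix of linearly independent unit vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Shrink each $P_j$ to a minimal set satisfying \eqref{balanced}, and choose $q_j\in P_j$. We first observe that
\begin{equation}\label{level}
h_p(y)\le0\text{ for all }p\in P_j\quad\Longrightarrow\quad h_{q_j}(y)=0.
\end{equation}
Indeed, by minimality there is $y'$ with $h_p(y')<0$ for all $p\in P_j\setminus\{q_j\}$. If $h_{q_j}(y)<0$, then all the $h_p$ are negative at some point of $[y,y']$ close to $y$, contrary to \eqref{balanced}.

Put $s=r+m$ and $(y_1,\dots,y_s)=(p_1^+,\dots,p_r^+,q_1,\dots,q_m)$. Let $K$ be the convex hull of $o$ and the $y_k$. Let $K_0$ be the convex hull of the $y_k$, and for $1\le k\le s$ let $K_k$ be the convex hull of $\{o\}\cup\{y_l\mid l\ne k\}$. We construct Lipschitz functions $\varphi_1,\dots,\varphi_s$ on $Y$, convex on $K$, such that
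\[ \varphi_k=0\text{ on }K_k,\qquad\varphi_k(y_k)=-1. \]

For $k=r+j$, take $\varphi_k=h_{q_j}$. It vanishes on $K_k$ by \eqref{acute}, convexity and \eqref{level}.

For $k\le r$, note that $h_i^++h_i^-=0$ on $K$, by \eqref{balanced}, \eqref{affine} and convexity. So $h_i^+$ is affine on $K$. Moreover $h_i^\pm(q_j)=h_{q_j}(p_i^\pm)\le0$ for both signs, so $h_i^+(q_j)=0$. By Lemma~\ref{gram}, some linear combination $\varphi_k$ of the $h_i^+$ takes the value $-1$ at $y_k$ and vanishes at $o$ and the other $y_l$. Being affine on $K$, it vanishes on $K_k$.

Any $s$ of the sets $K_0,\dots,K_s$ have a common point. This point is $o$ if $K_0$ is omitted, and $y_k$ if $K_k$ is omitted. If $s\ge n+1$, Helly's theorem gives a point in the closures of all of them. Every $\varphi_k$ vanishes at that point. But $\sum_k\varphi_k\le-1$ on $K_0$, by convexity. This contradiction shows that $s\le n$.
\end{proof}

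\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that no $H_j$ is locally commutative. Let $I\subset\{0,\dots,n\}$ be a maximal subset, possibly empty, for which there is an independent tuple $(a_i)_{i\in I}$ with $a_i\in H_i$. If $j\notin I$, then adding any $u\in H_j$ to the tuple destroys independence, so $u$ has a drift. Proposition~\ref{count} applies with $r=|I|$ and $m=n+1-|I|$. It gives $n+1\le n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chain}]
Subgroups with disjoint supports commute, so $H_i$ commutes with $g_iH_ig_i^{-1}$. By induction, $H_{i+1}$ contains $2^i$ pairwise commuting conjugates of $H_1$. Local commutativity is invariant under conjugation. So the first assertion follows from Theorem~\ref{main} with $n=2^k-1$.

If $\mathrm{Hom}(H_1,\R)=0$, then the abelianization of $H_1$ is a torsion group. Given a finite set $S\subset H_1$, choose a finitely generated $L<H_1$ containing $S$ such that $[L,L]$ contains a positive power of each element of $S$. Then $[L,L]$ has finite index in $\langle S\rangle[L,L]$. So $\langle S\rangle$ has a finite orbit, and hence a fixed point.
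\end{proof}

\begin{proof}[Proof of Corollary~\ref{product}]
By Theorem~\ref{main}, some $[\Gamma_j,\Gamma_j]$ has a fixed point. The $\Gamma_j$-orbit of this point is finite.
\end{proof}

\begin{remark}\label{sharp}
Let $H_1$ be the infinite dihedral group. Put $H_{i+1}=(H_i\times H_i)\rtimes\langle g_i\rangle$, where the involution $g_i$ exchanges the factors, and identify $H_i$ with the first factor. Each $H_i$ is generated by involutions, so $(i)$ holds. The natural faithful action of $G=H_{k+1}$ on $2^k$ disjoint lines satisfies $(ii)$. The action of $G$ on the product $\R^{2^k}$ of these lines is semi-simple, and $H_1$ contains a nontrivial translation. So the bound $2^k-1$ is optimal, even under all the assumptions of \cite{K1}.
\end{remark}

\section{Applications to Thompson-type groups}

By an {\it arc} we mean a nonempty open interval of $S^1=\R/\Z$ which is not dense. For a group $G$ of orientation-preserving homeomorphisms of $S^1$, put $G^U=\{g\in G\mid\supp(g)\subset U\}$. The group $G$ is {\it locally moving} if, for every arc $U$, the group $G^U$ fixes no point of $U$. Let $M(G)$ be the normal subgroup generated by the groups $[G^U,G^U]$, where $U$ ranges over all arcs.

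The following lemma is a standard fragmentation argument. It takes the place of the generating sets with small supports used in \cite{K1}.

\begin{lemma}\label{fragment}
Let $G$ be locally moving.
\begin{itemize}
\item[$(1)$] Every arc has infinitely many pairwise disjoint $G$-translates.
\item[$(2)$] The group $M(G)$ is nontrivial. For each $\varepsilon>0$, it is generated by the groups $[G^W,G^W]$, where $W$ ranges over the arcs of length less than $\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be an arc and let $y\in W$. Choose $g\in G^W$ moving $y$, an arc $W'\subset W$ containing $y$ with $gW'\cap W'=\emptyset$, and $h\in G^{W'}$ moving $y$. Then $[h,g]\in[G^W,G^W]$ moves $y$.

Let $M_\varepsilon$ be the group generated by the subgroups in $(2)$. By the previous paragraph, the stabilizer in $M_\varepsilon$ of a point $p$ has no fixed point on the line $S^1\setminus\{p\}$. Its orbits on this line are therefore unbounded in both directions.

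Let $U$ be an arc. Taking $p\notin\overline U$ proves $(1)$. Taking $p$ to be an endpoint of $U$, we find $g\in M_\varepsilon$ such that $gU$ has length less than $\varepsilon$. Then $[G^U,G^U]=g^{-1}[G^{gU},G^{gU}]g\subset M_\varepsilon$, which proves $(2)$.
\end{proof}

\begin{theorem}\label{circle}
Let a locally moving group $G$ act isometrically on a finite-dimensional complete CAT(0) space $X$. Then every finitely generated subgroup of $M(G)$ has a fixed point. In particular, every finitely generated simple locally moving group has property $\FA_n$ for all $n$.
\end{theorem}

\begin{proof}
Let $\dim(X)\le n$. By Lemma~\ref{fragment}$(2)$, it suffices to find a common fixed point for a finite set $S$ in which each $s$ lies in $[G^{W_s},G^{W_s}]$, for an arc $W_s$ of length less than $1/(n+1)$.

Any $n+1$ of the arcs $W_s$ lie in a single arc $U$. So the corresponding elements of $S$ lie in $[L,L]$ for some finitely generated $L<G^U$. By Lemma~\ref{fragment}$(1)$, the group $L$ has $n+1$ pairwise commuting conjugates. By Theorem~\ref{main}, $[L,L]$ has a fixed point. Helly's theorem, applied to the sets $\Fix(s)$, now gives a point fixed by $S$.

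If $G$ is simple, then $M(G)=G$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thompson}]
The group $T_q$ consists of the piecewise linear homeomorphisms of $S^1$ which preserve $\Z[1/q]/\Z$, have finitely many breakpoints, all in this set, and have powers of $q$ as slopes. We have $T=T_2$. These groups are locally moving, and they are finitely generated and simple (\cite{Brown}, \cite{CFP}). So Theorem~\ref{circle} applies.

The group $F$ is the stabilizer of $0$ in $T$, acting on $[0,1]$. Its commutator subgroup consists of the elements which are the identity near $0$ and $1$ \cite{CFP}. Let $K<[F,F]$ be finitely generated. Choose an interval $U=(a,b)$ with dyadic endpoints $0<a<b<1$ which contains the closure of $\supp(K)$. The action of $F^U$ on $[a,b]$ is conjugate to that of $F$ on $[0,1]$. So $F^U$ is finitely generated and $K<[F^U,F^U]$. Since $F$ fixes no point of $(0,1)$, the interval $U$ has infinitely many disjoint $F$-translates. By Theorem~\ref{main}, $[F^U,F^U]$ has a fixed point, and so does $K$.
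\end{proof}

\begin{remark}
The whole group $[F,F]$ need not have a fixed point. It has none on the Bass--Serre tree of the usual decomposition of $F$ as an ascending HNN extension.
\end{remark}

\end{document}
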